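\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\N}{\mathcal N}

\begin{document}

\begin{center}
\textbf{\large Exact determination of the axial form factor from the polarizations\\
of the final particles in quasi-elastic $\nu-N$ scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We express the axial form factor $G_A$ in closed form through the spin observables of the final nucleon and lepton in charged current quasi-elastic scattering on an unpolarized free nucleon. The relations are exact in the lepton mass and assume nothing about the pseudoscalar form factor $G_P$. One of them extends the Bilenky--Christova ratio to massive leptons and remains linear in $G_A$. A second gives $G_A/G_M$ from the transverse nucleon spin and its correlation with the lepton spin. It needs neither $G_E$ nor precession of the nucleon spin, and it holds after averaging over an unknown neutrino spectrum. A third gives $G_A$ in the presence of arbitrary second class currents and T-violation.
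\end{abstract}

\section{Introduction}

The ratio of the electric and magnetic form factors (FFs) of the proton is best measured through recoil polarization \cite{Perdrisat}. The method rests on the result of Akhiezer and Rekalo \cite{AR} that $G_E^p/G_M^p$ is a kinematic factor times a ratio of two polarization components. No other FF enters, and the luminosity and the analyzing power cancel.

Bilenky and Christova \cite{BC1,BC2} found an analogue for charged current quasi-elastic (CCQE) scattering: the ratio $s_\parallel/s_\perp$ of the longitudinal and transverse polarizations of the final nucleon is linear in $G_A$. Their formula has four restrictions.
\begin{enumerate}
\item The lepton is massless, so that $G_P$ is absent.
\item Both vector FFs, $G_E$ and $G_M$, are needed as input.
\item It refers to a fixed neutrino energy, and measuring $s_\parallel$ requires a magnetic field.
\item Second class currents and T-violation are excluded.
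\end{enumerate}

The observables themselves are known in much greater generality; the early work is reviewed in \cite{LS}. Graczyk and Kowal \cite{GK} calculated all single, double and triple spin asymmetries for a massive lepton and six complex FFs, including the lepton--nucleon correlations used below. Tomalak \cite{Tomalak} studied the sensitivity of the single spin asymmetries to $G_A$ and $G_P$, and Borah et al.\ \cite{Borah} included radiative corrections. Fatima, Sajjad Athar and Singh \cite{FAS} examined second class currents and found, in $ep\to\nu n$, a strong dependence of the recoil polarization on them. These papers express the observables through the FFs and then vary the FFs within chosen parametrizations.

Here we solve the inverse problem. We show that, in a suitable basis, two columns of the measured lepton--nucleon spin matrix are proportional to the scattering amplitudes themselves. This leads to three formulas for $G_A$ which, to our knowledge, are new.
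\begin{enumerate}
\item Eq.~(\ref{ratio}) removes the first restriction, and reduces to the formula of \cite{BC1,BC2} for a massless lepton.
\item Eq.~(\ref{main}) removes the first three restrictions together.
\item Eq.~(\ref{general}) removes the first and the fourth.
\end{enumerate}
The price is that the lepton spin must be analyzed, for instance through the decay of a stopped $\mu^+$. Some additional information is unavoidable: we show that if $G_P$ is unknown, $s_\parallel/s_\perp$ does not fix $G_A$ uniquely even when it is measured at all energies.

\section{The weak charged current form factors}

We consider
\begin{equation}
\nu_\ell+n\to\ell^-+p\quad(\eta=+1),\qquad
\bar\nu_\ell+p\to\ell^++n\quad(\eta=-1)
\end{equation}
on a free unpolarized nucleon of mass $M$. The lepton has mass $m>0$. The momenta are $k,k'$ for the neutrino and lepton and $p,p'$ for the nucleons, and $E$ is the laboratory neutrino energy. We put
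\[
q=p'-p,\qquad Q=\sqrt{-q^2},\qquad \tau=Q^2/4M^2,\qquad \delta=m^2/Q^2 .
\]
With the antineutrino current written in charge conjugate form, the matrix element is
\begin{align}
{\cal M}&=\frac{G_FV_{ud}}{\sqrt2}\,\bar u(k')\gamma_\mu(1-\eta\gamma_5)u(k)\;2MJ^\mu,\label{M}\\
2MJ^\mu&=\bar u(p')\Big[\gamma^\mu F_1+\frac{i\sigma^{\mu\nu}q_\nu}{2M}F_2+\frac{q^\mu}{2M}F_S
-\Big(\gamma^\mu G_A+\frac{q^\mu}{2M}G_P+\frac{(p+p')^\mu}{2M}G_T\Big)\gamma_5\Big]u(p).\nonumber
\end{align}
Here $G_A(0)\simeq1.27$. By CVC, $G_E=F_1-\tau F_2$ and $G_M=F_1+F_2$ are the differences of the proton and neutron Sachs FFs. We call the current \emph{standard} if the second class FFs $F_S,G_T$ vanish and the other four are real.

Present neutrino determinations of $G_A$ use cross sections \cite{data} and take $G_P$ from PCAC with pion pole dominance,
\begin{equation}\label{pole}
G_P=\frac{4M^2G_A}{m_\pi^2+Q^2}.
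\end{equation}
None of our relations uses (\ref{pole}). They do assume the form (\ref{M}). Thus they do not include nuclear effects, real photons, or the two further amplitudes that arise beyond tree level \cite{Borah}.

It is convenient to use the combinations
\begin{equation}\label{abgd}
\begin{aligned}
a&=\sqrt{1+\tau}\,G_A,& b&=\eta\sqrt\tau\,G_M,& g&=G_E,\\
d&=\eta\,(G_A-\tau G_P),\quad& f&=\sqrt{\tau(1+\tau)}\,F_S,\quad& h&=\eta\sqrt{\tau(1+\tau)}\,G_T .
\end{aligned}
\end{equation}

\section{Polarizations of the final nucleon and lepton}

Four-vector components refer to the Breit frame, in which $q=(0,0,0,Q)$ and $\vec p+\vec p\,'=0$. The scattering plane is $xz$, with $k^x>0$. The mass shell conditions give
\begin{equation}\label{kin}
k=\frac Q2(1+\delta)\,l_+,\qquad k'=\frac Q2\,(l_-+\delta\,l_+),\qquad l_\pm=(c,w,0,\pm1),
\end{equation}
where
\begin{equation}\label{c}
c=\sqrt{\frac{\tau}{1+\tau}}\;\frac{4ME-Q^2-m^2}{Q^2+m^2},\qquad c_\pm=\sqrt{c\pm1},\qquad w=c_+c_- .
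\end{equation}
We exclude collinear scattering, so that $w>0$, and abbreviate
\begin{equation}
X=ca+b,\qquad Y=cb+a,\qquad \kappa=c^2+1+\delta w^2 .
\end{equation}

For the nucleon spin, the labels $j=0,\perp,n,\parallel$ stand for $\sigma_j=1,\sigma_x,\sigma_y,\sigma_z$. The laboratory is reached by a boost along $z$, so these are also the usual laboratory spin components. Our $\perp$ axis is opposite to that of \cite{BC1,BC2}. For the lepton spin we use the orthonormal axes
\begin{equation}
e_1=(w,c,0,0),\qquad e_2=(0,0,1,0),\qquad e_3=\frac{Q}{2m}\,(\delta\,l_+-l_-).
\end{equation}
In the lepton rest frame $e_3$ points along the neutrino momentum. The final spin density matrix is
\begin{equation}\label{rho}
\rho=\frac14\sum_j\Big(s_j+\sum_{i=1}^3C_{ij}\,\sigma^{\ell}_i\Big)\otimes\sigma_j,\qquad s_0=1,
\end{equation}
where $\sigma_i^\ell$ is the lepton Pauli matrix along $e_i$. Thus $s_\perp,s_n,s_\parallel$ are the nucleon polarizations, $C_{i0}$ are the lepton polarizations, and the other $C_{ij}$ are the spin correlations. We collect them in four measurable four-vectors,
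\begin{equation}\label{V}
V_j=s_j\,k'+\eta\,m\sum_{i=1}^3C_{ij}\,e_i .
\end{equation}

We now state the results, which are derived in Section 4. The current is standard unless stated otherwise.

\medskip
$\bullet$ \emph{The linear dependence on $G_A$ holds for any lepton mass and any $G_P$}, provided the polarizations are replaced by
\begin{equation}\label{tilde}
\tilde s_\perp=s_\perp+\eta\,\frac mQ\,\frac{c\,C_{1\perp}-C_{2n}}{w},\qquad
\tilde s_\parallel=s_\parallel+\eta\,\frac mQ\,\frac{c\,C_{1\parallel}}{w}.
\end{equation}
For $gX\neq0$,
\begin{equation}\label{ratio}
\frac{\tilde s_\parallel}{\tilde s_\perp}
=\frac{s_\parallel+\eta C_{3\parallel}}{s_\perp+\eta C_{3\perp}}
=-\,\frac{c\sqrt\tau\,G_M+\eta\sqrt{1+\tau}\,G_A}{w\,G_E}.
\end{equation}
At the single point $Q^2=m^2$ the first fraction is $0/0$ and the second must be used. As $m\to0$ the corrections in (\ref{tilde}) vanish, and (\ref{ratio}) becomes the ratio of \cite{BC1,BC2}.

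\medskip
$\bullet$ \emph{The transverse vector $V_\perp$ alone determines $G_A/G_M$:}
\begin{equation}\label{main}
\boxed{\;\frac{G_A}{G_M}=-\,\eta\,\frac{\tau}{1+\tau}\;\frac{(p+p')\cdot V_\perp}{q\cdot V_\perp}\;}
\end{equation}
Neither $G_E$ nor $G_P$ enters. The numerator and denominator may be summed over events of a given $Q^2$ with any distribution of neutrino energies. The formula requires $G_M\neq0$ and $g\neq d$. For antineutrinos on hydrogen $g-d=G_E+G_A-\tau G_P$, which the estimate (\ref{pole}) makes a sum of two positive terms.

\medskip
$\bullet$ \emph{The correlation of the two normal spin components gives $G_P$.} For $gX\ne0$,
\begin{equation}\label{GP}
\frac{G_A-\tau G_P}{G_E}=-\,\eta-\frac{2wQ}{m}\,\frac{C_{2n}}{s_\perp+\eta C_{3\perp}} .
\end{equation}
If also $Y\neq0$, Eqs.~(\ref{main}), (\ref{ratio}) and (\ref{GP}) give in turn $G_A/G_M$, $G_E/G_M$ and $G_P/G_M$. All three ratios follow uniquely from one kinematic point, with no FF as input. CVC and (\ref{pole}) can then be tested.

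\medskip
$\bullet$ \emph{Two sum rules hold for all values of the FFs:}
\begin{equation}\label{sum}
2\tilde s_j=(1-\delta)(s_j+\eta C_{3j}),\qquad j=\perp,\parallel .
\end{equation}
Each equates $(1+\delta)s_j$ to a combination of correlations. The measured correlations are proportional to the lepton analyzing power, and the measured $s_j$ are not. Hence (\ref{sum}) calibrates this analyzing power whenever $s_j\neq0$. The nucleon analyzing power cancels in (\ref{ratio})--(\ref{sum}).

\medskip
$\bullet$ \emph{$G_A$ can be determined even if all six FFs are present and complex.} Define
\begin{equation}\label{Omega}
\hat V=\begin{pmatrix}V^0+V^z&V^x-i\eta V^y\\ V^x+i\eta V^y&V^0-V^z\end{pmatrix},\qquad
\Omega=\sum_j\hat V_j\otimes\sigma_j .
\end{equation}
Let $|\pm\rangle$ be the nucleon states with $\eta\sigma_z=\pm1$. We number the rows and columns of $\Omega$ from 1 to 4 in the order $(1+),(1-),(2+),(2-)$, where the first label is the index of $\hat V$. Suppose $\Omega_{21}\Omega_{34}\ne0$, and form the measurable ratios
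\begin{equation}\label{r}
r_+=\frac{c_+\Omega_{11}-c_-\Omega_{31}}{c_-\Omega_{21}},\qquad
r_-=\frac{c_-\Omega_{44}-c_+\Omega_{24}}{c_+\Omega_{34}} .
\end{equation}
If $r_++r_-\neq0$, which is equivalent to $ga\neq hb$, then
\begin{equation}\label{general}
G_A=\frac{2G_E-\eta\sqrt\tau\,(r_+-r_-)\,G_M}{\sqrt{1+\tau}\,(r_++r_-)}
\end{equation}
for arbitrary $G_P$, $F_S$ and $G_T$. These three FFs are then determined as well.

\medskip
$\bullet$ \emph{Without the lepton spin, the polarization ratio does not suffice.} The substitution
\begin{equation}\label{dual}
a\to\lambda a,\qquad g+\delta d\to\lambda\,(g+\delta d),\qquad \lambda=\frac{g^2+b^2}{a^2},
\end{equation}
at fixed $g$ and $b$ changes only $G_A$ and $G_P$. It leaves $s_\parallel/s_\perp$ unchanged at every neutrino energy. For $\delta\ll1$ the second solution generally has a very large $G_P$, so it can be rejected by an assumption on $G_P$, but not by the ratio itself.

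If the absolute cross section is also measured, $G_P$ can be eliminated from the nucleon polarizations exactly. The resulting equation is quadratic in $G_A$:
\begin{equation}\label{quad}
cb\,(a^2+b^2+g^2)+\big[\kappa b^2+(1+\delta)c^2g^2\big]a
=\frac{\N}{2}\Big(\frac{cg}{w}\,s_\perp-\eta b\,s_\parallel\Big).
\end{equation}
For neutrinos, where $b>0$, it has at most one positive root. The quantity $\N$ is measured through the known cross section \cite{LS,Tomalak}, which in our notation is
\begin{equation}\label{N}
\begin{aligned}
\frac{d\sigma}{dQ^2}&=\frac{G_F^2|V_{ud}|^2(Q^2+m^2)}{8\pi E^2}\,\N,\\
\N&=w^2g^2+X^2+Y^2+\delta\,\big[c^2g^2+d^2+w^2(a^2+b^2)\big].
\end{aligned}
\end{equation}

\section{Derivation of the relations}

We use the standard description of a massive spinor by light-like momenta \cite{KS}. The choice of a spin axis along a massless momentum, here $e_3$, is familiar from top quark production \cite{MP}.

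\paragraph{The nucleon current.}
As matrices in nucleon spin space, the Breit frame bilinears are
\begin{gather*}
\bar u'u=2M\sqrt{1+\tau},\qquad \bar u'\gamma_5u=-Q\sigma_z,\qquad
\bar u'\gamma^\mu u=(2M,\;i\vec\sigma\times\vec q\,),\\
\bar u'\gamma^\mu\gamma_5u=2M\,\big(0,\sqrt{1+\tau}\,\sigma_x,\sqrt{1+\tau}\,\sigma_y,\sigma_z\big).
\end{gather*}
With the Gordon identity they give, for six complex FFs,
\begin{equation}\label{J}
\begin{aligned}
J^0&=g+h\,\eta\sigma_z,\qquad& J^x-i\eta J^y&=-2(a+b)\,|-\rangle\langle+|,\\
J^z&=f-d\,\eta\sigma_z,& J^x+i\eta J^y&=-2(a-b)\,|+\rangle\langle-| .
\end{aligned}
\end{equation}

\paragraph{The matrix $\Omega$.}
Only one chiral component of each lepton spinor enters (\ref{M}). Call it $\xi$ for the neutrino, and $\chi$ for a lepton with spin four-vector $S=\sum_iS_ie_i$. In this paragraph $\vec\sigma$ acts on these two-component spinors. The usual spin projectors give
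\[
{\cal M}\propto\chi^\dagger(J^0+\eta\vec J\cdot\vec\sigma)\,\xi,\qquad
\xi\xi^\dagger=k^0-\eta\vec k\cdot\vec\sigma,\qquad
\chi\chi^\dagger=\tfrac12(L^0-\eta\vec L\cdot\vec\sigma),
\]
where $L=k'-\eta mS$. For $\eta=-1$ we conjugate these three matrices by $\sigma_y$. Then, for both signs of $\eta$ and in the notation (\ref{Omega}),
\[
{\cal M}\propto\chi^\dagger\hat J\xi,\qquad
\chi\chi^\dagger=L^0-\tfrac12\hat L,\qquad
\xi\xi^\dagger\propto\begin{pmatrix}c-1&-w\\-w&c+1\end{pmatrix}.
\]
In particular $\chi^\dagger\hat V\chi=L\cdot V$ for every four-vector $V$, and we may take $\xi=(c_-,-c_+)^T$.

Let $\Psi_\pm=\hat J\xi\,|\pm\rangle$, where $|\pm\rangle$ is the spin state of the target. By (\ref{J}),
\begin{equation}\label{Psi}
\Psi_+=\begin{pmatrix}c_-(g+h+f-d)\\ 2c_+(a+b)\\ -c_+(g+h-f+d)\\ 0\end{pmatrix},\qquad
\Psi_-=\begin{pmatrix}0\\ c_-(g-h+f+d)\\ -2c_-(a-b)\\ -c_+(g-h-f-d)\end{pmatrix}.
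\end{equation}
When the lepton is found with spin $S$, the unnormalized density matrix of the final nucleon is $\chi^\dagger(\Psi_+\Psi_+^\dagger+\Psi_-\Psi_-^\dagger)\chi$, up to a positive factor independent of $S$. By (\ref{rho}) and (\ref{V}), the same matrix is proportional to
\[
m^2\sum_j\Big(s_j+\sum_iS_iC_{ij}\Big)\sigma_j=\sum_j(L\cdot V_j)\,\sigma_j=\chi^\dagger\Omega\chi .
\]
Since $m>0$, the vectors $L$ span Minkowski space as $S$ varies. The matrices $\chi\chi^\dagger$ therefore span all Hermitian $2\times2$ matrices, and
\begin{equation}\label{key}
\Omega=K\,\big(\Psi_+\Psi_+^\dagger+\Psi_-\Psi_-^\dagger\big),\qquad K>0 .
\end{equation}

\paragraph{The general current.}
Because of the two zeros in (\ref{Psi}), the first column of $\Omega$ is a multiple of $\Psi_+$ and the last column is a multiple of $\Psi_-$. The two spin states of the target are thus separated, although the target is unpolarized. Inserting (\ref{Psi}) in (\ref{r}) gives
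\begin{equation}\label{rr}
r_+=\frac{g+h}{a+b},\qquad r_-=\frac{g-h}{a-b},\qquad r_++r_-=\frac{2(ga-hb)}{a^2-b^2}.
\end{equation}
Hence $2g=r_+(a+b)+r_-(a-b)$, which is (\ref{general}). Once $a$ is known, (\ref{rr}) gives $h$. Replacing the minus signs in the numerators of (\ref{r}) by plus signs gives $(f-d)/(a+b)$ and $-(f+d)/(a-b)$ respectively, and hence $f$ and $d$.

\paragraph{The standard current.}
Now let $f=h=0$, let $a,b,g,d$ be real, and put $t=g-d$, $t'=g+d$. The matrix $\Omega/K$ is
\[
\begin{pmatrix}
c_-^2t^2&2wt(a+b)&-wtt'&0\\
2wt(a+b)&4c_+^2(a+b)^2+c_-^2t'^2&-4t'X&-wtt'\\
-wtt'&-4t'X&4c_-^2(a-b)^2+c_+^2t'^2&2wt(a-b)\\
0&-wtt'&2wt(a-b)&c_+^2t^2
\end{pmatrix}.
\]
Taking the traces over the nucleon spin, $\hat V_j=\frac12{\rm Tr}_N(\Omega\sigma_j)$, we obtain
\begin{equation}\label{Vs}
\begin{aligned}
V_\perp&=2K\,\big(wt\,a,\;-t'X,\;0,\;wt\,b\big),\\
V_n&=2K\,\big(0,\;0,\;-t'X,\;0\big),\\
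V_\parallel&=2\eta K\,\big(gd-bX-aY,\;0,\;0,\;-cgd-aX-bY\big),\\
V_0&=K\,\big(c(g^2+d^2)+2aX+2bY,\;-wtt',\;0,\;2bX+2aY-g^2-d^2\big).
\end{aligned}
\end{equation}
The first line gives
\[
(p+p')\cdot V_\perp=4MKwt\,(1+\tau)\,G_A,\qquad q\cdot V_\perp=-4MKwt\,\eta\tau\,G_M ,
\]
which proves (\ref{main}). At fixed $Q^2$ the energy enters only through the common positive factor $Kw$. The ratio therefore survives any average over the spectrum.

Next we contract (\ref{Vs}) with $l_\pm$:
\begin{equation}\label{lV}
\begin{aligned}
l_-\!\cdot V_\perp&=4KwgX,& l_+\!\cdot V_\perp&=4Kw\,(cga+bd),\\
l_-\!\cdot V_\parallel&=-4\eta KXY,& l_+\!\cdot V_\parallel&=4\eta K\,(cgd-w^2ab),\\
l_-\!\cdot V_0&=2K(w^2g^2+X^2+Y^2),\quad& l_+\!\cdot V_0&=2K\big[c^2g^2+d^2+w^2(a^2+b^2)\big].
\end{aligned}
\end{equation}
On the other hand, the definition (\ref{V}) gives
\begin{gather}
k'\cdot V_j=m^2s_j,\qquad l_-\!\cdot V_j=\frac{m^2}{Q}(s_j+\eta C_{3j}),\qquad V_j^y=\eta mC_{2j},\label{def1}\\
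V_j^x=\frac{Qw}{2}\big[2s_j-(1-\delta)(s_j+\eta C_{3j})\big]+\eta m\,c\,C_{1j}.\label{def2}
\end{gather}
By (\ref{kin}) and (\ref{lV}), the condition $k'\cdot V_0=m^2$ fixes $K=m^2/(Q\N)$. Comparing (\ref{def1}) with (\ref{Vs}) and (\ref{lV}), we find
\begin{equation}\label{obs}
s_\perp+\eta C_{3\perp}=\frac{4wgX}{\N},\qquad
s_\parallel+\eta C_{3\parallel}=-\frac{4\eta XY}{\N},\qquad
C_{2n}=-\frac{2\eta m}{Q}\,\frac{(g+d)X}{\N}.
\end{equation}
The ratios of these quantities give (\ref{GP}) and the second equality in (\ref{ratio}). Eq.~(\ref{Vs}) also shows that $V_\parallel^x=0$ and $V_\perp^x=V_n^y$. By (\ref{def1}) and (\ref{def2}) these are the sum rules (\ref{sum}), which imply the first equality in (\ref{ratio}).

\paragraph{The nucleon polarization alone.}
From $m^2s_j=k'\cdot V_j$ and (\ref{lV}),
\begin{equation}\label{recoil}
\begin{aligned}
\N s_\perp&=2w\,\big[(1+\delta)\,cga+b\,(g+\delta d)\big],\\
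\N s_\parallel&=-2\eta\,\big[\kappa\,ab+c\,(a^2+b^2+g^2)-cg\,(g+\delta d)\big].
\end{aligned}
\end{equation}
These expressions and $\N$ agree with Eqs.~(5)--(8) and (16)--(18) of \cite{Tomalak}, where $F_A=-G_A$ and $F_P=-G_P/2$. This is an independent check of (\ref{key}).

Eliminating $g+\delta d$ from (\ref{recoil}) gives (\ref{quad}). Under (\ref{dual}), the sum $a^2+b^2+g^2=(1+\lambda)a^2$ becomes $\lambda(1+\lambda)a^2$. Both brackets in (\ref{recoil}) are then multiplied by $\lambda$ for every $c$, so their ratio is unchanged. This completes the derivation.

\section{Numerical results}

The numbers in this section are hand evaluations of the formulas above.

We first show how much the massless formula depends on $G_P$. Let $c_0,w_0$ be the values of (\ref{c}) at $m=0$ for the same $E$ and $Q^2$. Applied to the true polarizations (\ref{recoil}), the formula of \cite{BC1,BC2} returns $a_0=-\eta w_0g\,s_\parallel/s_\perp-c_0b$ in place of $a$. Expanding (\ref{recoil}) at large $c$ gives
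\[
-\eta g\,\frac{s_\parallel}{s_\perp}=b+\frac{1}{(1+\delta)c}\Big[a-\frac{\delta d\,(g^2+b^2)}{ga}\Big]+O(c^{-2}).
\]
Since $c_0/c\to1+\delta$, the relative error $\Delta=a_0/a-1$ of the extracted $G_A$ has the limit
\begin{equation}
\lim_{E\to\infty}\Delta=-\,\eta\,\frac{m^2}{Q^2}\,\frac{(G_A-\tau G_P)(G_E^2+\tau G_M^2)}{(1+\tau)\,G_E\,G_A^2}.
\end{equation}
Raising the beam energy therefore does not remove the dependence on $G_P$.

Table 1 refers to $\bar\nu_\mu+p\to\mu^++n$ at $E=1$ GeV. We take $M=0.939$ GeV and
\[
G_E=\frac{G_M}{4.706}=\Big(1+\frac{Q^2}{0.71\ {\rm GeV}^2}\Big)^{-2},\qquad
G_A=1.27\,\Big(1+\frac{Q^2}{M_A^2}\Big)^{-2},\qquad M_A=1.016\ {\rm GeV}.
\]

\begin{table}[h]
\centering
\begin{tabular}{l|cccc}
$Q^2$ (GeV$^2$)&0.05&0.1&0.2&0.5\\ \hline
$c$&7.14&5.44&3.89&2.24\\
$\Delta$ in \%, $G_P$ from (\ref{pole})&5.7&1.7&0.3&$-0.2$\\
$\Delta$ in \%, $G_P=0$&21&12&7.6&5.2\\
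$B$ of Eq.~(\ref{var}), $|\alpha|=1/3$&6.3&3.2&1.7&0.9
\end{tabular}
\caption{The error $\Delta$ in $G_A$ made by the massless formula, and the statistical term $B$ that arises when the exact formula (\ref{ratio}) is used instead.}
\end{table}

If (\ref{pole}) is correct, the massless formula is accurate at the two larger values of $Q^2$. At $Q^2=0.05$ GeV$^2$ it turns $M_A=1.016$ GeV into about $1.6$ GeV. The two rows for $\Delta$ show that $G_P$ accounts for 5--15\% of the extracted $G_A$ over this range. Eqs.~(\ref{ratio}), (\ref{main}) and (\ref{general}) have no such error, whatever $G_P$ is.

Finally we consider the statistical cost, for ideal analyzers with full acceptance. Let $\vec U$ be the unit direction of the lepton decay product in the lepton rest frame, with analyzing power $\alpha$. Let $\phi$ be the azimuth of the normal to the plane in which the nucleon rescatters, with analyzing power $A$. By (\ref{rho}) the events are distributed as
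\[
1+\alpha U_iC_{i0}+A\big[(s_\perp+\alpha U_iC_{i\perp})\cos\phi+(s_n+\alpha U_iC_{in})\sin\phi\big],
\]
with a sum over $i$. The four-vector $\cos\phi\,(k'+3\eta m\,U_ie_i/\alpha)$ has mean $AV_\perp/2$. Eq.~(\ref{main}) is therefore estimated by a ratio of two sums over events, without knowledge of the flux or of $A$. Since $V_\perp=O(m^2)$ while the individual terms are not small, this requires many events when $Q^2\gg m^2$.

Eq.~(\ref{ratio}) does not have this drawback. An unbiased single event estimator of $\tilde s_\perp$ is
\[
\frac2A\Big[\cos\phi+\frac{3\eta\sqrt\delta}{\alpha w}\,(c\,U_1\cos\phi-U_2\sin\phi)\Big],
\]
and its mean square is
\begin{equation}\label{var}
\frac{2}{A^2}\Big[1+2\eta\sqrt\delta\,\frac cw\,C_{10}+B\Big],\qquad B=\frac{3\delta\,(c^2+1)}{\alpha^2w^2}.
\end{equation}
The corresponding value for $s_\perp$ is $2/A^2$, so the extra variance per analyzed event vanishes as $m/Q\to0$. Table 1 gives $B$ for muon decay. Thus (\ref{ratio}) is the relation suited to $Q^2\gg m^2$, and (\ref{main}) to $Q^2$ of order $m^2$. We have not studied the event rates attainable in a real detector.

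\begin{thebibliography}{99}
\bibitem{Perdrisat} C.F. Perdrisat, V. Punjabi and M. Vanderhaeghen, Prog. Part. Nucl. Phys. {\bf 59} (2007) 694.
\bibitem{AR} A.I. Akhiezer and M.P. Rekalo, Sov. Phys. Dokl. {\bf 13} (1968) 572; see also R.G. Arnold, C.E. Carlson and F. Gross, Phys. Rev. C {\bf 23} (1981) 363.
\bibitem{BC1} S.M. Bilenky and E. Christova, \emph{The axial form factor and polarization of the final nucleon in quasi-elastic $\nu-N$ scattering}, arXiv:1406.2167.
\bibitem{BC2} S.M. Bilenky and E. Christova, \emph{Polarization of the final nucleon in quasi-elastic neutrino scattering and the axial form factor of the nucleon}, arXiv:1303.3710.
\bibitem{LS} C.H. Llewellyn Smith, Phys. Rep. {\bf 3} (1972) 261.
\bibitem{GK} K.M. Graczyk and B.E. Kowal, \emph{Spin asymmetries in quasielastic charged current neutrino-nucleon scattering}, arXiv:1912.00064.
\bibitem{Tomalak} O. Tomalak, \emph{Axial and pseudoscalar form factors from charged current quasielastic neutrino-nucleon scattering}, arXiv:2008.03527.
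\bibitem{Borah} K. Borah, M. Betancourt, R.J. Hill, T. Junk and O. Tomalak, \emph{Invariant amplitudes, unpolarized cross sections, and polarization asymmetries in (anti)neutrino-nucleon elastic scattering}, arXiv:2403.04687.
\bibitem{FAS} A. Fatima, M. Sajjad Athar and S.K. Singh, Phys. Rev. D {\bf 98} (2018) 033005; \emph{Charged current induced electron-proton scattering and the axial vector form factor}, arXiv:2604.00764.
\bibitem{data} MINERvA Collaboration, Nature {\bf 614} (2023) 48; \emph{The nucleon axial form factor from elementary target data}, arXiv:2512.14097.
\bibitem{KS} R. Kleiss and W.J. Stirling, Nucl. Phys. B {\bf 262} (1985) 235.
\bibitem{MP} G. Mahlon and S. Parke, Phys. Rev. D {\bf 55} (1997) 7249.
\end{thebibliography}

\end{document}
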